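\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMA}{\mathrm{DM}^{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\mathrm{\acute{e}t}}
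\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\codim}{codim}

\title{Integral perverse Artin motives in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the perverse homotopy t-structure on Artin étale motives with integral coefficients over an excellent scheme $S$ restricts to constructible objects if and only if $S$ has dimension at most $3$. Ruimy had shown that it does so in dimension at most $2$ and had given a counterexample in dimension $4$, leaving dimension $3$ open. The proof rests on a finiteness theorem for the local cohomology of Artin motives in low degrees, which holds in any dimension. We also show that the resulting abelian category is never noetherian in dimension $3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Perverse sheaves and Artin motives}
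Constructible $\ell$-adic complexes on a scheme carry an ordinary t-structure and a perverse one \cite{BBD}. Both are expected to come from t-structures on the category $\DM(S)$ of étale motives of \cite{Ayo,CD16}. This is out of reach in general, and one therefore studies subcategories generated by families of small relative dimension. The first of them is the category $\DMA(S)$ of \emph{Artin motives}, generated by the cohomology of finite $S$-schemes. Over a field, Artin motives are complexes of discrete Galois modules. Over a general base they also record information about singularities: rationally, they capture the part of weight zero of the cohomology of links, as in the work of Ayoub and Zucker \cite{AZ} and of Nair and Vaish \cite{NV}.

The integral theory was developed by Ruimy in \cite{RuiI,RuiII}. Building on the dimensional homotopy t-structures of \cite{BD}, he defined the \emph{perverse homotopy t-structure} on $\DMA(S)$. Since $\DMA(S)$ is presentable, this t-structure exists for formal reasons. What is not formal is whether its truncation functors preserve the subcategory $\DMA_c(S)$ of constructible objects, and this is what one needs to obtain an abelian category of constructible perverse Artin motives.

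\subsection*{The case of dimension three}
It is shown in \cite{RuiII} that, with integral coefficients, constructibility is preserved over bases of dimension at most $2$, and that this can fail in dimension $4$. The remaining dimension was left open. The $\ell$-adic analogue of the question suggests a negative answer: by \cite{RuiPS}, perverse truncations of Artin $\ell$-adic complexes are again Artin in dimension at most $2$, but need not be in dimension $3$. For motives, the answer turns out to be positive.

\begin{introthm}[Theorems \ref{thm:main} and \ref{thm:four}]\label{intro:main}
Let $S$ be an excellent noetherian scheme of finite dimension, endowed with a dimension function. The perverse homotopy t-structure on $\DMA(S)$ restricts to $\DMA_c(S)$ if and only if $\dim S\leqslant 3$.
\end{introthm}

No assumption is made on the singularities of $S$, on its characteristic or on its residue fields. The negative part of the theorem extends Ruimy's counterexample to every base of dimension at least $4$.

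\subsection*{Local cohomology in low degrees}
As for étale sheaves \cite{Gab}, one can try to truncate a motive $M$ one point at a time, starting from the generic points. At a point $x$, one has to kill the local cohomology groups $\HH^n_{\bar x}(M)$ for $n\leqslant-\delta(x)$, where $\delta$ is the dimension function. This can be done within constructible Artin motives as long as these groups are finitely generated. In general they are not: at the closed point of a trait, the third local cohomology group of the unit already contains $\Q_\ell/\Z_\ell$. Our main tool says that no such group occurs earlier.

\begin{introthm}[Theorem \ref{thm:finiteness}]\label{intro:fin}
Let $M$ be a constructible Artin motive on $S$ and let $x$ be a point of characteristic exponent $p$. Assume that the stalks of $M$ at the proper generizations of $x$ lie in degrees $\geqslant m$. Then $\HH^n_{\bar x}(M)$ is a finitely generated $\Z[1/p]$-module for all $n\leqslant m+2$.
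\end{introthm}

We prove this by descent along a regular hypercovering, which exists by Gabber's local uniformization theorem. On the terms of the hypercovering, we use the vanishing of rational motivic cohomology in weight zero, and the rigidity theorem, which identifies torsion motives with sheaves on the small étale site. Theorem \ref{intro:fin} is used twice in the proof of Theorem \ref{intro:main}. It makes each step of the truncation constructible. It also allows us to test the vanishing of local cohomology modulo primes, and this shows that finitely many steps suffice.

\subsection*{Cones over elliptic curves}
The bound $m+2$ is optimal, because of cones over varieties that map onto an elliptic curve $E$. These examples also explain why motives behave better than $\ell$-adic sheaves. In the $\ell$-adic local cohomology of the vertex, $\HH^1(E,\Z_\ell)$ appears in degree $2$. In motivic local cohomology it is replaced by $\HH^1(E,\Q_\ell/\Z_\ell)$, which appears in degree $3$. In dimension $3$, this shift puts it just outside the range that has to be killed. It still has an effect on the heart.

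\begin{introprop}[Proposition \ref{prop:nonnoeth}]
If $\dim S=3$, the heart of the perverse homotopy t-structure on $\DMA_c(S)$ is not noetherian.
\end{introprop}

\subsection*{Notations and Conventions}
All schemes are noetherian, excellent and of finite dimension. This class is stable under strict henselization \cite{Gre}. Morphisms of finite type are assumed to be separated.

For a point $x$ of a scheme $S$, we let $\kappa(\bar x)$ be a separable closure of $\kappa(x)$ and $S_{\bar x}$ the corresponding strict henselization. We set $\codim x=\dim\mathcal{O}_{S,x}$ and $\Lambda_x=\Z[1/p]$, where $p$ is the characteristic exponent of $\kappa(x)$. A \emph{dimension function} is a map $\delta\colon S\to\Z$ such that $\delta(y)=\delta(x)+1$ whenever $x$ is an immediate specialization of $y$. If $X$ is quasi-finite over $S$, then $\delta(X)$ is the maximum of $\delta$ on its image.

We use cohomological conventions. For a complex $K$, we write $K\geqslant a$ if $\HH^n(K)=0$ for all $n<a$, and we define $K\leqslant a$ similarly. We write $K/r$ for the cone of multiplication by $r$. The letter $\ell$ denotes a prime number.

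\section{Artin motives.}
This section sets up the language in which we work. We list the properties of étale motives that we need in Section \ref{sec:rec}. In Section \ref{sec:dev} we decompose constructible Artin motives into elementary pieces, and in Section \ref{sec:tstr} we describe the perverse homotopy t-structure point by point. Most of this material can be found in some form in \cite{RuiI,RuiII}. We include proofs in order to have it in our generality.

\subsection{Recollections on étale motives}\label{sec:rec}
We denote by $\DM(S)$ the stable $\infty$-category of étale motives with integral coefficients, for which we use the model $\DM_h(S,\Z)$ of \cite{CD16}. Its unit is $\un_S$. For $M\in\DM(S)$ and an $S$-scheme $Y$, we let $\RG(Y,M)$ be the complex of maps from $\un_Y$ to the pullback of $M$. There is a colimit-preserving functor
\[\rho\colon\D(S_\et,\Z)\to\DM(S)\]
which commutes with pullbacks and sends the free sheaf on an étale $S$-scheme to its motive. Its right adjoint sends $M$ to the complex of sheaves $\underline M\colon V\mapsto\RG(V,M)$. A motive is \emph{constructible} if it belongs to the thick subcategory generated by the Tate twists of motives of smooth $S$-schemes.

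\begin{rec}\label{rec:DM}
We use the following results of Cisinski and Déglise.
\begin{enumerate}
\item Étale motives have the six operations, proper base change and localization triangles \cite[Theorem 5.6.2]{CD16}. By construction, $Y\mapsto\RG(Y,\un)$ satisfies hyperdescent for the $h$-topology, and $f_*\un=\un$ for a finite universal homeomorphism $f$.
\item \emph{Rigidity.} If $r$ is invertible on $S$, motives with coefficients in $\Z/r$ are equivalent to $\D(S_\et,\Z/r)$, compatibly with the six operations. If $S$ has characteristic $p>0$, then $\DM(S)$ is $\Z[1/p]$-linear \cite[\S 5.5 and \S A.3]{CD16}.
\item \emph{Weight zero.} If $S$ is regular and connected, then $\RG(S,\un)\otimes\Q=\Q$. Indeed, by \cite[\S 5.2 and \S 5.4]{CD16} this is the cohomology of the unit in Beilinson motives, which is the weight zero part of rational $K$-theory \cite[Corollary 14.2.14]{CD19}.
\item \emph{Constructibility.} The six operations for morphisms of finite type preserve constructible motives \cite[Corollary 6.2.14]{CD16}. A constructible motive on an integral scheme is dualizable on a dense open subset \cite[Theorem 6.3.26]{CD16}.
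\item \emph{Continuity.} If $S$ is a cofiltered limit of schemes $S_\alpha$ with affine transition maps, the category of constructible motives on $S$ is the colimit of those of the $S_\alpha$ \cite[Theorem 6.3.9]{CD16}.
\end{enumerate}
\end{rec}

We combine rational and torsion information through the following observation.

\begin{lem}\label{lem:bockstein}
Let $K$ be a complex of abelian groups. If $K\otimes\Q\geqslant a$ and $K/\ell\geqslant a-1$ for all $\ell$, then $K\geqslant a$.
\end{lem}
\begin{proof}
For $n<a$, the group $\HH^n(K)$ is torsion, and its $\ell$-torsion is a quotient of $\HH^{n-1}(K/\ell)=0$.
\end{proof}

For instance, the map $\Lambda_x\to\RG(\kappa(\bar x),\un)$ is an equivalence, since by (2) and (3) its cone vanishes rationally and modulo every prime.

\begin{defi}
Let $M$ be a constructible motive on $S$ and let $x\in S$. The \emph{stalk} and the \emph{local cohomology} of $M$ at $x$ are
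\[M_{\bar x}=\RG(\kappa(\bar x),M),\qquad
\RG_{\bar x}(M)=\fib\big(\RG(S_{\bar x},M)\to\RG(S_{\bar x}\setminus\{\bar x\},M)\big).\]
We denote the cohomology groups of the latter by $\HH^n_{\bar x}(M)$.
\end{defi}

Let $i$ be the inclusion of the reduced closure of $x$. Passing to the colimit over the étale neighborhoods of $\bar x$ in the localization triangle, we deduce from (4) and (5) that
\begin{equation}\label{eq:costalk}
\RG_{\bar x}(M)\simeq(i^!M)_{\bar x}.
\end{equation}
By (5) again, $M_{\bar x}$ is the complex underlying the object $\underline{M|_{\kappa(x)}}$ of $\D(\kappa(x)_\et,\Z)$. Thus stalks and local cohomology are complexes of discrete Galois modules over $\Lambda_x$.

\subsection{Dévissage}\label{sec:dev}

\begin{defi}
The category $\DMA(S)$ of \emph{Artin motives} (resp. $\DMA_c(S)$ of \emph{constructible Artin motives}) is the localizing (resp. thick) subcategory of $\DM(S)$ generated by the $f_*\un_X$ for $f\colon X\to S$ finite.
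\end{defi}

These subcategories are stable under pullbacks by proper base change. By Zariski's main theorem and localization, they are stable under $f_!$ for $f$ quasi-finite.

We call \emph{local system} on a connected scheme $T$ an étale sheaf which becomes constant, with finitely generated value, on some finite étale Galois cover $\pi\colon T'\to T$. If $G$ is the group of the cover, such a sheaf is the same as a finitely generated $\Z[G]$-module.

\begin{defi}
An \emph{elementary motive} on $S$ is a motive of the form $k_!\rho(L)$, where $k\colon T\to S$ is the inclusion of an integral locally closed subscheme and $L$ is a local system on $T$.
\end{defi}

\begin{lem}\label{lem:elementary}
An elementary motive $k_!\rho(L)$ belongs to $\DMA_c(S)$. Its stalk at a point $x$ of $T$ is $L_{\bar x}\otimes\Lambda_x$, and its other stalks vanish.
\end{lem}
\begin{proof}
By a theorem of Rouquier and Mathew, the bounded derived category of finitely generated $\Z[G]$-modules is generated as a thick subcategory by the permutation modules $\Z[G/H]$; see \cite[Appendix A]{Tre} and \cite{BG}. The functor $\rho$ sends $\Z[G/H]$ to the direct image of the unit along $T'/H\to T$, which gives the first claim. For the second, note that $L$ is constant over $\kappa(\bar x)$, so that it is enough to treat $L=\Z$.
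\end{proof}

\begin{lem}\label{lem:devissage}
Any $M\in\DMA_c(S)$ is a finite successive extension of shifted elementary motives $k_!\rho(L)[-n]$, each of which satisfies $\HH^n(M_{\bar x})\neq0$ at the generic point $x$ of the source of $k$.
\end{lem}
\begin{proof}
Assume first that $S=\Spec\kappa(x)$. Then $M_{\bar x}$ is bounded, its cohomology is finitely generated over $\Lambda_x$, and the counit $\rho(\underline M)\to M$ is an equivalence. Indeed, it suffices to check this for $M=\pi_*\un$ with $\pi$ finite étale, and in that case $\underline M=\pi_*\Lambda_x$. Therefore $M$ is a finite extension of the $\rho(\HH^n(\underline M))[-n]$. Each $\HH^n(\underline M)$ can be written as $L\otimes\Lambda_x$ for a local system $L$, and $\rho(L\otimes\Lambda_x)=\rho(L)$ because $\DM(\kappa(x))$ is $\Lambda_x$-linear.

In general, we may assume that $S$ is reduced. By continuity, the decomposition at a generic point of $S$ spreads out to an integral open subscheme. We conclude by localization and noetherian induction.
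\end{proof}

\subsection{The perverse homotopy t-structure}\label{sec:tstr}
We now endow $S$ with a dimension function $\delta$.

\begin{defi}[\cite{RuiII}]
The \emph{perverse homotopy t-structure} on $\DMA(S)$ is the t-structure generated, in the sense of \cite[Proposition 1.4.4.11]{Lur}, by the motives $f_!\un_X[\delta(X)]$ for $f\colon X\to S$ quasi-finite.
\end{defi}

Thus $\DMA(S)^{\leqslant0}$ is the closure of these generators under colimits and extensions, and $M$ belongs to $\DMA(S)^{\geqslant0}$ if and only if $\RG(X,f^!M)\geqslant-\delta(X)$ for all such $f$. The truncation functors are denoted by $\tau^{\leqslant n}$ and $\tau^{\geqslant n}$.

\begin{prop}\label{prop:pointwise}
Let $M\in\DMA_c(S)$.
\begin{enumerate}
\item $M$ belongs to $\DMA(S)^{\leqslant0}$ if and only if $M_{\bar x}\leqslant-\delta(x)$ for all $x\in S$.
\item $M$ belongs to $\DMA(S)^{\geqslant0}$ if and only if $\RG_{\bar x}(M)\geqslant-\delta(x)$ for all $x\in S$.
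\end{enumerate}
\end{prop}
\begin{proof}
We start with 1. The condition on stalks makes sense for all motives and holds for the generators. It is stable under extensions, and under colimits because the unit is compact over a separably closed field \cite[Theorem 5.2.4]{CD16}. It is therefore necessary. Conversely, by Lemma \ref{lem:devissage} it suffices to show that $k_!\rho(L)[\delta(T)]$ lies in $\DMA(S)^{\leqslant0}$. If $L=\Z[G]$, this motive is a generator. The general case follows by choosing a free resolution of the $\Z[G]$-module $L$.

We now prove 2. The condition is necessary by \eqref{eq:costalk} and continuity: take for $X$ the étale neighborhoods of $\bar x$ in the closure of $x$. Assume that it holds. Any quasi-finite $S$-scheme $X$ has a finite stratification in which each stratum admits a finite universal homeomorphism onto a scheme $V$, étale over a closed subscheme $i\colon Z\to S$ with $\delta(Z)\leqslant\delta(X)$. By localization, it is enough to show that $\RG(V,N)\geqslant-\delta(Z)$, where $N=i^!M$. For this it suffices that the stalks $\RG(Z_{\bar z},N)$ of the complex of sheaves $\underline N$ be $\geqslant-\delta(Z)$.

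We argue by induction on the dimension of $Z_{\bar z}$, using the triangle
\[\RG_{\bar z}(M)\to\RG(Z_{\bar z},N)\to\RG(Z_{\bar z}\setminus\{\bar z\},N).\]
The first term is $\geqslant-\delta(z)\geqslant-\delta(Z)$. The strict henselizations of $Z_{\bar z}\setminus\{\bar z\}$ are those of $Z$ at the proper generizations of $z$. By induction, the third term is thus the cohomology of a complex of sheaves in degrees $\geqslant-\delta(Z)$. This proves the claim.
\end{proof}

\section{The finiteness theorem.}
The goal of this section is to prove Theorem \ref{intro:fin}. We treat the cohomology of schemes in Section \ref{sec:const} and deduce the case of Artin motives in Section \ref{sec:coeff}. The dimension of the base plays no role here.

\subsection{Constant coefficients}\label{sec:const}
Let $S$ be a strictly local scheme with closed point $s$, and set $\Lambda=\Lambda_s$. For $Y$ of finite type over $S$, with special fiber $Y_s$, we define
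\[C(Y)=\fib\big(\RG(Y,\un)\to\RG(Y\setminus Y_s,\un)\big).\]
This is the cohomology of a motive on $Y_s$, hence a complex of $\Lambda$-modules. The functor $C$ satisfies $h$-hyperdescent. If $f\colon Y\to S$ is finite, then $C(Y)=\RG_s(f_*\un_Y)$. If $\ell$ is invertible on $S$, rigidity identifies $C(Y)/\ell^r$ with the étale cohomology with supports $\RG_{Y_s}(Y_\et,\Z/\ell^r)$. Otherwise $C(Y)/\ell^r=0$.

\begin{lem}\label{lem:regular}
Let $Y$ be a regular connected $S$-scheme of finite type.
\begin{enumerate}
\item If $Y_s=Y$, the cone of $\Lambda\to C(Y)$ is $\geqslant2$.
\item If $Y_s\neq Y$, then $C(Y)\geqslant3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be the cone in the first case, and let $K=C(Y)$ in the second. Recollection \ref{rec:DM} (3) applies to $Y$ and, in the second case, to $Y\setminus Y_s$. It gives $K\otimes\Q=0$. If $\ell$ is not invertible on $S$, then $K/\ell=0$. Assume that $\ell$ is invertible. In the first case $K/\ell\geqslant1$, because $Y$ is connected. In the second case, the open immersion $j\colon Y\setminus Y_s\to Y$ is dense and $Y$ is normal, so that $j_*\Z/\ell=\Z/\ell$ and $K/\ell\geqslant2$. We conclude by Lemma \ref{lem:bockstein}.
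\end{proof}

\begin{prop}\label{prop:constant}
Let $X$ be an $S$-scheme of finite type.
\begin{enumerate}
\item We have $C(X)\geqslant0$, and $\HH^n(C(X))$ is finitely generated over $\Lambda$ for $n\leqslant1$.
\item Assume that no irreducible component of $X$ is contained in $X_s$. Then $C(X)\geqslant1$, and $\HH^n(C(X))$ is finitely generated over $\Lambda$ for $n\leqslant2$.
\end{enumerate}
If $X$ is finite over $S$, the same statements hold for $C(X)\otimes^{\mathrm L}A$, where $A$ is any finitely generated abelian group.
\end{prop}
\begin{proof}
By Gabber's weak local uniformization theorem \cite[Exposé VII, Théorème 1.1]{ILO}, every excellent noetherian scheme has a finite $h$-covering by regular integral affine schemes of finite type over it, each of which dominates one of its irreducible components. Let $Y_0\to X$ be the disjoint union of the members of such a covering. Applying the same theorem to the successive coskeleta, as in \cite[6.2]{Del}, we extend it to an $h$-hypercovering $Y_\bullet\to X$ whose terms are regular and of finite type.

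By Lemma \ref{lem:regular}, all the $C(Y_a)$ are $\geqslant0$. We thus have a convergent first quadrant spectral sequence
\[E_1^{a,b}=\HH^b(C(Y_a))\Longrightarrow\HH^{a+b}(C(X)).\]
By the same lemma, $E_1^{a,0}$ is finitely generated and $E_1^{a,1}=0$ for all $a$. This proves 1. Under the assumption of 2., no component of $Y_0$ lies in the special fiber, so that $E_1^{0,b}=0$ for $b\leqslant2$. In total degree at most $2$, only $E_1^{1,0}$ and $E_1^{2,0}$ remain. This proves 2.

For the last claim we may take $A=\Z/\ell^r$ with $\ell$ invertible on $S$. The groups $\HH^n_{X_s}(X_\et,\Z/\ell^r)$ vanish for $n<0$, and also for $n=0$ if $X_s$ is nowhere dense. They are finite by Gabber's finiteness theorem \cite[Exposé XIII, Théorème 1.1.1]{ILO}, which asserts that the higher direct images of $\Z/\ell^r$ along $X\setminus X_s\to X$ are constructible.
\end{proof}

\subsection{Artin coefficients}\label{sec:coeff}

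\begin{lem}\label{lem:elemfinite}
Let $S$ be strictly local with closed point $s$. Let $k_!\rho(L)$ be an elementary motive, where $k\colon T\to S$ and $s\notin T$. Then $\HH^n_s(k_!\rho(L))$ vanishes for $n\leqslant0$ and is finitely generated over $\Lambda_s$ for $n\leqslant2$.
\end{lem}
\begin{proof}
Fix a Galois cover $T'\to T$ with group $G$ which trivializes $L$. We prove the lemma for all finitely generated $\Z[G]$-modules at once, and we write $P(L)=\RG_s(k_!\rho(L))$.

Assume first that $L=\Z[G]\otimes A$ for a finitely generated abelian group $A$. By Zariski's main theorem, $T'$ is a dense open subscheme of a finite $S$-scheme $X$. Let $\partial X$ be its complement. Localization gives a triangle
\[P(L)\to C(X)\otimes^{\mathrm L}A\to C(\partial X)\otimes^{\mathrm L}A.\]
Since $s\notin T$, no irreducible component of $X$ lies in the special fiber. The result then follows from Proposition \ref{prop:constant}, by applying its second part to $X$ and its first part to $\partial X$.

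In general, there is an exact sequence of finitely generated $\Z[G]$-modules
\[0\to L\to I\to L'\to0\]
with $I$ of the above form. It splits rationally, so that $P(L)\otimes\Q\geqslant1$. Moreover, $P(L)/\ell$ is either zero or the local cohomology of a complex of étale sheaves in degrees $-1$ and $0$. Hence $P(L)/\ell\geqslant-1$. By Lemma \ref{lem:bockstein}, we get $P(L)\geqslant0$ for every $L$. Consider now the exact sequences
\[\HH^{n-1}(P(L'))\to\HH^n(P(L))\to\HH^n(P(I)).\]
Taking $n=0$ shows that $\HH^0(P(L))=0$ for every $L$. Taking $n=1$ shows that $\HH^1(P(L))$ is finitely generated for every $L$. Taking $n=2$ then gives the same for $\HH^2(P(L))$.
\end{proof}

\begin{thm}\label{thm:finiteness}
Let $S$ be a scheme, let $M\in\DMA_c(S)$ and let $x\in S$. Assume that $M_{\bar y}\geqslant m$ for every proper generization $y$ of $x$. Then
\begin{enumerate}
\item $\HH^n_{\bar x}(M)\simeq\HH^n(M_{\bar x})$ for $n<m$;
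\item $\HH^n_{\bar x}(M)$ is a finitely generated $\Lambda_x$-module for $n\leqslant m+2$.
\end{enumerate}
\end{thm}
\begin{proof}
We may replace $S$ with $S_{\bar x}$. Let $j$ be the inclusion of the complement of the closed point. Localization gives a triangle
\[\RG_{\bar x}(j_!j^*M)\to\RG_{\bar x}(M)\to M_{\bar x}.\]
Apply Lemma \ref{lem:devissage} to $j^*M$. It shows that $j_!j^*M$ is a finite extension of motives $k_!\rho(L)[-n]$ with $n\geqslant m$, where the image of $k$ does not contain the closed point. By Lemma \ref{lem:elemfinite}, the first term of the triangle is $\geqslant m+1$, and its cohomology is finitely generated in degrees $\leqslant m+2$. The third term has finitely generated cohomology in all degrees. Both claims follow.
\end{proof}

\section{Constructibility of the truncations.}
In this section, $S$ is endowed with a dimension function $\delta$. We prove the positive part of Theorem \ref{intro:main} in Section \ref{sec:three}. In Section \ref{sec:cones} we construct, over an arbitrary base, finite covers whose third local cohomology group is not finitely generated. We use them in Section \ref{sec:sharp} to prove the remaining statements.

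\subsection{Schemes of dimension at most three}\label{sec:three}
Throughout this subsection we assume that $\dim S\leqslant3$.

\begin{defi}
A motive $M\in\DMA_c(S)$ is \emph{positive at} a point $x$ if $\RG_{\bar x}(M)\geqslant1-\delta(x)$.
\end{defi}

By Proposition \ref{prop:pointwise}, $M$ is positive at every point if and only if it belongs to $\DMA(S)^{\geqslant1}$. The assumption on the dimension enters only through the next lemma.

\begin{lem}\label{lem:fg}
Assume that $M\in\DMA_c(S)$ is positive at every proper generization of $x$. Then $\RG_{\bar x}(M)$ is bounded below, and $\HH^n_{\bar x}(M)$ is finitely generated over $\Lambda_x$ for all $n\leqslant-\delta(x)$.
\end{lem}
\begin{proof}
Set $m=1-\delta(x)-\codim x$. We claim that $M_{\bar y}\geqslant m$ for every proper generization $y$ of $x$. By induction on $\codim y$, we may assume that this holds at all proper generizations of $y$. The first part of Theorem \ref{thm:finiteness} then gives $\HH^n(M_{\bar y})\simeq\HH^n_{\bar y}(M)$ for $n<m$. Since $\delta(y)\leqslant\delta(x)+\codim x$, we have $m\leqslant1-\delta(y)$. These groups therefore vanish, because $M$ is positive at $y$. This proves the claim.

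We can now apply Theorem \ref{thm:finiteness} at $x$. As $M_{\bar x}$ is bounded, its first part shows that $\RG_{\bar x}(M)$ is bounded below. Its second part gives finite generation in all degrees up to
\[m+2=-\delta(x)+(3-\codim x)\geqslant-\delta(x).\qedhere\]
\end{proof}

We first make a motive positive at one more point.

\begin{lem}\label{lem:kill}
Assume that $M\in\DMA_c(S)$ is positive at every proper generization of $x$. Then there is a map $M\to M_1$ in $\DMA_c(S)$ such that $M_1$ is positive at $x$, and whose fiber lies in $\DMA(S)^{\leqslant0}$ and is supported on the closure of $x$.
\end{lem}
\begin{proof}
We may assume that $M$ is not positive at $x$. By Lemma \ref{lem:fg}, there is a smallest integer $n\leqslant-\delta(x)$ such that $\HH^n_{\bar x}(M)\neq0$, and this discrete Galois module is finitely generated over $\Lambda_x$. Choose a local system $L$ on $\Spec\kappa(x)$ with $L\otimes\Lambda_x\simeq\HH^n_{\bar x}(M)$. Let $i$ be the inclusion of the closure of $x$. Since $n$ is minimal, \eqref{eq:costalk} and adjunction provide a map
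\[\rho(L)[-n]\to(i^!M)|_{\kappa(x)}\]
which induces an isomorphism on the $n$-th cohomology groups of the stalks.

Both sides are constructible. By continuity, $L$ and this map spread out to a dense open subscheme $k\colon T\to S$ of the closure of $x$. By adjunction, we obtain a map
\[k_!\rho(L)[-n]\to M.\]
Its source is a constructible Artin motive supported on the closure of $x$. It lies in $\DMA(S)^{\leqslant0}$ by Proposition \ref{prop:pointwise}, since $n\leqslant-\delta(x)=-\delta(T)$. The local cohomology of the cone at $x$ is $\geqslant n+1$, and at the proper generizations of $x$ it is that of $M$. We replace $M$ with this cone and repeat. The process stops after at most $1-\delta(x)-n$ steps.
\end{proof}

We then show that positivity propagates from a generic point to a neighborhood.

\begin{lem}\label{lem:spread}
Let $Z\subseteq S$ be a closed subset and let $x$ be a generic point of $Z$. Assume that $M\in\DMA_c(S)$ is positive at $x$ and at every point of $S\setminus Z$. Then $M$ is positive at every point of an open neighborhood of $x$ in $Z$.
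\end{lem}
\begin{proof}
Give $Z$ its reduced structure. By excellence and Recollection \ref{rec:DM} (4), there is an integral regular open neighborhood $k\colon T\to S$ of $x$ in $Z$ such that $N=k^!M$ is dualizable. Let $y\in T$ and set $c=\delta(x)-\delta(y)$, which is the codimension of $y$ in $T$. We show by induction on $c$ that $M$ is positive at $y$. The case $c=0$ holds by assumption.

Let $c\geqslant1$. A proper generization of $y$ either lies outside $Z$, or lies in $T$ with smaller codimension. Hence Lemma \ref{lem:fg} applies at $y$, and $\HH^n_{\bar y}(M)$ is finitely generated over $\Lambda_y$ for $n\leqslant-\delta(y)$. It is therefore enough to show that these groups are $\ell$-divisible for every $\ell$ invertible in $\kappa(y)$.

Fix such an $\ell$. By rigidity, $N/\ell$ corresponds on $T[1/\ell]$ to a dualizable complex of étale sheaves of $\Z/\ell$-modules. Such a complex is bounded, with locally constant cohomology sheaves. Its stalk at $y$ is thus in the same degrees as its stalk at $x$, which is
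\[\RG_{\bar x}(M)/\ell\geqslant-\delta(x).\]
Gabber's absolute purity theorem \cite[Exposé XVI, Théorème 3.1.1]{ILO} on the regular scheme $T$ now gives
\[\RG_{\bar y}(M)/\ell\simeq(N_{\bar y}/\ell)(-c)[-2c]\geqslant-\delta(x)+2c=-\delta(y)+c.\]
Since $\HH^n_{\bar y}(M)\otimes\Z/\ell$ embeds into $\HH^n(\RG_{\bar y}(M)/\ell)$ and $c\geqslant1$, it vanishes for $n\leqslant-\delta(y)$.
\end{proof}

\begin{thm}\label{thm:main}
If $\dim S\leqslant3$, the perverse homotopy t-structure restricts to $\DMA_c(S)$.
\end{thm}
\begin{proof}
We prove the following statement by noetherian induction on a closed subset $Z\subseteq S$. If $M\in\DMA_c(S)$ is positive outside $Z$, there is a triangle
\[M'\to M\to M''\]
in $\DMA_c(S)$ with $M'\in\DMA(S)^{\leqslant0}$ and $M''\in\DMA(S)^{\geqslant1}$. The theorem is the case $Z=S$.

If $Z$ is empty, we take $M'=0$ and use Proposition \ref{prop:pointwise}. Otherwise, let $x$ be a generic point of $Z$. Its proper generizations lie outside $Z$, so that Lemma \ref{lem:kill} provides a map $M\to M_1$. The motive $M_1$ is positive at $x$ and outside $Z$. By Lemma \ref{lem:spread}, it is positive outside a strictly smaller closed subset. By induction, it sits in a triangle $M_1'\to M_1\to M''$ of the required form. The fiber of the composite $M\to M''$ is an extension of $M_1'$ by the fiber of $M\to M_1$. It is therefore constructible and lies in $\DMA(S)^{\leqslant0}$.
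\end{proof}

\subsection{Cones over elliptic curves}\label{sec:cones}
Cones over varieties with nonzero first Betti number are the usual examples on which the shifted constant sheaf is far from being perverse. The following lemma transplants them to an arbitrary local scheme. We use the notation of Section \ref{sec:const}.

\begin{lem}\label{lem:cone}
Let $S$ be strictly local of dimension $e\geqslant2$, and let $\ell$ be invertible on $S$. There is an integral finite $S$-scheme $X$ of dimension $e$ such that $\HH^3(C(X))$ contains a copy of $\Q_\ell/\Z_\ell$.
\end{lem}
\begin{proof}
Replacing $S$ with an irreducible component of dimension $e$, we may assume that it is integral. Let $\widetilde S\subseteq\PP^{e-1}_S$ be the blow-up of the ideal generated by a system of parameters. It is an isomorphism over $S\setminus\{s\}$. Its special fiber is all of $\PP^{e-1}_{\kappa(s)}$, because a system of parameters is analytically independent.

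Choose an elliptic curve $E$ over $S$, by lifting a Weierstrass equation from $\kappa(s)$. The double cover $E\to\PP^1_S$, followed by the multiplication of binary forms $\PP^1_S\times_S\PP^{e-2}_S\to\PP^{e-1}_S$, gives a finite surjective map
\[\varphi\colon E\times_S\PP^{e-2}_S\to\PP^{e-1}_S.\]
Let $\widetilde X$ be a reduced irreducible component of $\varphi^{-1}(\widetilde S)$ which surjects onto $\widetilde S$. Its special fiber has dimension $e-1$, so that its reduced special fiber is $D=E_s\times\PP^{e-2}$. Let $\widetilde X\to X\to S$ be the Stein factorization. Then $X$ is integral, finite and surjective over $S$, hence local of dimension $e$. Since $\widetilde X$ is finite over $S\setminus\{s\}$, the map $\widetilde X\to X$ is an isomorphism outside the closed point.

We have $C(X_s)=\Lambda$, so that $h$-descent gives a triangle $C(X)\to C(\widetilde X)\oplus\Lambda\to C(D)$ and an exact sequence
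\[\HH^2(C(\widetilde X))\to\HH^2(C(D))\to\HH^3(C(X)).\]
The first group is finitely generated over $\Lambda$ by Proposition \ref{prop:constant}. By Lemma \ref{lem:regular} we have $\HH^1(C(D))=0$, so the $\ell^r$-torsion of the second group is
\[\HH^1(D_\et,\Z/\ell^r)\simeq(\Z/\ell^r)^2.\]
The second group therefore contains $(\Q_\ell/\Z_\ell)^2$, and this subgroup maps to $\HH^3(C(X))$ with finite kernel.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}
We return to a general $S$. Let $x$ be a point of codimension $e\in\{3,4\}$. Adding a constant to $\delta$ only shifts the t-structure, so we may assume that $\delta(x)=0$.

Apply Lemma \ref{lem:cone} to $S_{\bar x}$. The resulting scheme descends to an integral finite scheme over an affine étale neighborhood of $\bar x$. By Zariski's main theorem, the latter is open in an integral finite $S$-scheme $f\colon X\to S$. The generic point of $X$ maps to a point $\eta$ with $\delta(\eta)=e$. We set
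\[M=f_*\un_X[3].\]
The scheme given by Lemma \ref{lem:cone} is a connected component of $X\times_SS_{\bar x}$. Hence $\HH^0_{\bar x}(M)$ contains $\Q_\ell/\Z_\ell$.

\begin{lem}\label{lem:lowpart}
If $M'=\tau^{\leqslant e-4}M$ belongs to $\DMA_c(S)$, then $\HH^0_{\bar x}(M')$ is finitely generated over $\Lambda_x$.
\end{lem}
\begin{proof}
The cone of $M'\to M$ is then constructible, and it lies in $\DMA(S)^{\geqslant e-3}$. By Proposition \ref{prop:pointwise}, for every point $y$ we have
\begin{equation}\label{eq:range}
\HH^n_{\bar y}(M')\simeq\HH^n_{\bar y}(M)\qquad\text{for }n\leqslant e-4-\delta(y).
\end{equation}
By Theorem \ref{thm:finiteness}, it suffices to show that $M'_{\bar y}\geqslant-2$ for every proper generization $y$ of $x$. We argue by induction on $\codim y$.

If $\delta(y)=e$, then $y$ is a generic point of $S$, so that stalks and local cohomology agree at $y$. We have $M'_{\bar y}\leqslant-4$ by Proposition \ref{prop:pointwise}, while $M_{\bar y}$ is concentrated in degree $-3$. Hence $M'_{\bar y}=0$ by \eqref{eq:range}.

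If $\delta(y)<e$, then $y\neq\eta$, so no irreducible component of $X\times_SS_{\bar y}$ lies in the special fiber. Proposition \ref{prop:constant} gives $\RG_{\bar y}(M)\geqslant-2$. The range in \eqref{eq:range} includes all $n\leqslant-3$, so that $\RG_{\bar y}(M')\geqslant-2$. By the induction hypothesis and the first part of Theorem \ref{thm:finiteness}, we get $M'_{\bar y}\geqslant-2$.
\end{proof}

\begin{thm}\label{thm:four}
If $\dim S\geqslant4$, the perverse homotopy t-structure does not restrict to $\DMA_c(S)$.
\end{thm}
\begin{proof}
Choose $x$ of codimension $e=4$, and assume that $M'=\tau^{\leqslant0}M$ lies in $\DMA_c(S)$. By \eqref{eq:range}, the group $\HH^0_{\bar x}(M')\simeq\HH^0_{\bar x}(M)$ contains $\Q_\ell/\Z_\ell$. This contradicts Lemma \ref{lem:lowpart}.
\end{proof}

\begin{prop}\label{prop:nonnoeth}
If $\dim S=3$, the heart of the t-structure of Theorem \ref{thm:main} is not noetherian.
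\end{prop}
\begin{proof}
Choose $x$ of codimension $e=3$. It is a closed point, and we denote its inclusion by $i$. The motive $M$ is one of the generators of $\DMA(S)^{\leqslant0}$. By Theorem \ref{thm:main}, we have a triangle of constructible Artin motives
\[\tau^{\leqslant-1}M\to M\to P\]
with $P$ in the heart. By Lemma \ref{lem:lowpart}, the kernel of $\HH^0_{\bar x}(M)\to\HH^0_{\bar x}(P)$ is finitely generated over $\Lambda_x$. The discrete Galois module $\HH^0_{\bar x}(P)$ therefore has infinite torsion. It thus contains a strictly increasing sequence $L_1\subsetneq L_2\subsetneq\cdots$ of finite Galois submodules.

Since $\RG_{\bar x}(P)\geqslant0$, these inclusions define compatible maps $i_*\rho(L_r)\to P$. By Proposition \ref{prop:pointwise}, their sources lie in the heart and their cones lie in $\DMA(S)^{\geqslant0}$. They are therefore monomorphisms. The resulting subobjects of $P$ are pairwise distinct, because the functor $\HH^0_{\bar x}$ recovers $L_r$.
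\end{proof}

\begin{rem}
For the motive $P$ of this proof, the inverse limit over $r$ of the groups $\HH^{-1}(\RG_{\bar x}(P)/\ell^r)$ is the Tate module of $\HH^0_{\bar x}(P)$, which is nonzero. So the $\ell$-adic realization of $P$ is not perverse at $x$. This is why Theorem \ref{thm:main} is compatible with the three-dimensional $\ell$-adic counterexample of \cite{RuiPS}.
\end{rem}

\end{document}
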